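\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{setting}{Setting}
\newtheorem{itheo}{Theorem}
\newtheorem{icoro}[itheo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Lef}{\mathbf L}
\newcommand{\AD}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\ga}{\mathbf G_{\mathrm a}}
\newcommand{\gm}{\mathbf G_{\mathrm m}}
\newcommand{\Mot}{\mathscr M}
\newcommand{\Exp}{\mathscr E\!\mathit{xp}\mathscr M}
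\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathscr L}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bT}{\mathbf T}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Motivic height zeta functions of unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the motivic height zeta function for integral points on a bi-equivariant compactification of a unipotent group is rational, for every big line bundle. We determine its largest pole and the order of that pole. We also show that every non-commutative unipotent group over $k(t)$ has a one-sided compactification whose zeta function is irrational.
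\end{abstract}

\maketitle

The problem of counting points of bounded height on an algebraic variety has a geometric counterpart. Over the function field of a curve, points are sections of a fibration, heights are degrees, and the points of given height form a moduli space. The classes of these spaces in the Grothendieck ring of varieties are the coefficients of the motivic height zeta function. Its largest pole is expected to obey the principles of Batyrev and Manin~\cite{BM}. For integral points one may hope for more, namely that the series be rational.

Chambert-Loir and Loeser~\cite{CLL} proved this for equivariant compactifications of vector groups and the log-anticanonical height, following the arithmetic work~\cite{CT12}. Bilu~\cite{Bi} then allowed the points to meet part of the boundary, and Faisant~\cite{Fa} found the limit of the normalized classes in large multidegree. Recently, Bilu and Faisant~\cite{BF} studied split toric varieties by means of a multiplicative Poisson formula. These later results are convergence statements in a completed Grothendieck ring, and in all of them the group is commutative.

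\medskip

Our subject is rationality for arbitrary unipotent groups. The data are as follows.

\begin{setting}
The field $k$ is algebraically closed of characteristic zero, and $C$ is a smooth connected projective $k$-curve, of genus $g$ and function field $F$. We fix a finite non-empty set $S\subset C(k)$ and put $C_0=C\setminus S$.

Let $G$ be a unipotent $F$-group of dimension $n\geq1$. Let $\cX$ be an integral projective flat $C$-scheme whose generic fiber $X$ contains $G$ as a dense open subset. Let $\cU\subset\cX$ be open, with $\cU_F=G$, and let $\cL$ be a line bundle on $\cX$ whose restriction $L$ to $X$ is big.
\end{setting}

Write $F_v$ for the completion of $F$ at $v\in C(k)$, and $\fo_v$ for its valuation ring.

\begin{setting}
The set $\cU(\fo_v)$ is non-empty for each $v\in C_0(k)$.
\end{setting}

\begin{setting}
Both the left and the right translations of $G$ extend to actions on $X$.
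\end{setting}

For $m\in\Z$, let $M_m$ be the constructible set of sections $\sigma\colon C\to\cX$ with $\sigma(C_0)\subset\cU$ and $\deg\sigma^*\cL=m$. Let $\Mot_k$ be the Grothendieck ring of $k$-varieties, localized at the class $\Lef$ of the affine line. The height zeta function is
\[ Z(T)=\sum_{m\in\Z}[M_m]\,T^m\in\Mot_k[\![T]\!][T^{-1}]. \]

To describe its pole, replace $X$ by an equivariant resolution on which $D=X\setminus G$ has strict normal crossings. Let $(D_\alpha)_{\alpha\in\cA}$ be the $F$-irreducible components of $D$. One has
\[ L=\sum l_\alpha D_\alpha,\qquad -K_X=\sum\rho_\alpha D_\alpha,\qquad\text{with } l_\alpha\geq1,\ \rho_\alpha\geq2. \]
Set
\[ a=\max\Big\{\frac{\rho_\alpha-1}{l_\alpha}\;;\;D_\alpha(F_v)\neq\varnothing\text{ for some }v\in S\Big\}. \]
This set is non-empty, because $G$ has a fixed rational point on $X$. Call $D_\alpha$ \emph{critical} if $\rho_\alpha-1=al_\alpha$. Let $d_v$ be the largest number of critical components which have a common $F_v$-point, and let $d=\sum_{v\in S}d_v\geq1$. Finally, let $\Mot_k\{T\}^{<a}$ be the ring generated by $\Mot_k[T,T^{-1}]$ and the series $(1-\Lef^bT^c)^{-1}$, for integers $b,c$ with $0<b<ac$.

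\begin{itheo}\label{theo.main}
Under the hypotheses of Settings~1, 2 and~3, the series $Z(T)$ is rational. More precisely:
\begin{enumerate}
\item There is an integer $q\geq1$ with $aq\in\Z$ such that
\[ P(T)=(1-\Lef^{aq}T^q)^d\,Z(T)\quad\text{belongs to}\quad\Mot_k\{T\}^{<a}. \]
\item There is no $q$ for which this holds with $d-1$ in place of $d$.
\item Suppose that $X$ is smooth, that $D$ has strict normal crossings, and that $L=-K_X-D$. Then $a=1$, and $P(\Lef^{-1})$ is the effective non-zero product of local densities given by~\eqref{eq.leading}.
\end{enumerate}
\end{itheo}

In~(3), the value is taken after inverting the elements $\Lef^j-1$, for $j\geq1$. The main theorem of~\cite{CLL} is the case where $G=\ga^n$ and the hypotheses of~(3) hold. As far as we know, the statement for an arbitrary big line bundle is new even for vector groups.

\begin{icoro}\label{coro.main}
There is $\varepsilon>0$ such that, in each congruence class modulo $q$, one of the following holds for all large $m$:
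\begin{enumerate}
\item $\dim M_m\leq(a-\varepsilon)m$;
\item $\dim M_m-am$ is constant, and the number of irreducible components of $M_m$ of maximal dimension is a polynomial in $m$ of degree at most $d-1$.
\end{enumerate}
At least one class is of the second kind.
\end{icoro}

Over number fields, Shalika and Tschinkel~\cite{ST} proved Manin's conjecture for bi-equivariant compactifications of unipotent groups. Takloo-Bighash, Tanimoto and Tschinkel~\cite{TTT} have now shown that one action is enough. It is therefore natural to ask whether Theorem~\ref{theo.main} holds for one-sided compactifications. It does not, for any non-commutative group over $k(t)$.

\begin{itheo}\label{theo.irrational}
Let $C=\PP^1$, let $S=\{1,-1,\infty\}$, and let $G$ be a non-commutative unipotent group over $F=k(t)$. There are data $(\cX,\cU,\cL)$ as in Settings~1 and~2 such that $X$ is smooth, $D$ has strict normal crossings, $L=-K_X-D$, the left translations of $G$ extend to $X$, and $Z(T)$ is not rational.
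\end{itheo}

Thus a unipotent group over $k(t)$ has rational zeta functions on all its one-sided compactifications if and only if it is commutative. Nor can unipotence be dropped from Theorem~\ref{theo.main}: Remark~\ref{rema.torus} gives a counterexample for $\gm\times\ga$. We do not construct counterexamples over curves of positive genus.

The restriction to vector groups in~\cite{CLL} comes from the Poisson formula of Hrushovski and Kazhdan~\cite{HK}. We deduce from that formula a non-commutative one. It expresses the sum of a bi-invariant function over a lattice of $G$ through oscillatory integrals on cosets of subgroups, parameterized by a variety of finite type. The induction behind it is modeled on the work of Kirillov~\cite{Ki} and Moore~\cite{Mo}; the use of their method for bi-invariant heights is due to Shalika and Tschinkel~\cite{ST}.

\medskip

Section~\ref{s.poisson} proves this formula, and Section~\ref{s.setup} describes the moduli spaces in terms of local heights. In Section~\ref{s.proof} we prove Theorem~\ref{theo.main} and its corollary, admitting two local propositions. These are established in Section~\ref{s.oscill}. Section~\ref{s.onesided} contains the proof of Theorem~\ref{theo.irrational}.

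\section{A motivic Poisson formula for unipotent groups}\label{s.poisson}

\subsection{Motivic sums and integrals}\label{ss.formalism}
We use the formalism of~\cite[\S1]{CLL}, except that only $\Lef$ is inverted. For a variety $\Lambda$, let $\Exp_\Lambda$ be the resulting Grothendieck ring of $\Lambda$-varieties with exponentials. The class of a pair $(V,\varphi\colon V\to\Aff^1)$ is written $\sum_{x\in V}\psi(\varphi(x))$. We need the following facts.

\begin{itemize}
\item[(M1)] An element of $\Exp_\Lambda$ is zero if its value at every scheme point of $\Lambda$ is zero \cite[Lemma~1.1.8]{CLL}. Identities in families may thus be checked over an arbitrary extension $\kappa$ of $k$.
\item[(M2)] One has $\sum_{y\in\Aff^1}\psi(cy+c')=0$ if $c\neq0$.
\item[(M3)] The map $[V,\varphi]\mapsto[\varphi^{-1}(0)]-[\varphi^{-1}(1)]$ is an $\Mot_k$-linear retraction of $\Exp_k$ onto $\Mot_k$ \cite[proof of Lemma~1.1.3]{CLL}.
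\end{itemize}

Let $\Sigma\subset C(k)$ be finite and non-empty, and choose local parameters $t_v\in F$. For an extension $\kappa$ of $k$, put
\[ F_\kappa=\kappa(C),\quad R=\mathscr O\big((C\setminus\Sigma)_\kappa\big),\quad \AD=\prod_{v\in\Sigma}\kappa(\!(t_v)\!),\quad \OO=\prod_{v\in\Sigma}\kappa[\![t_v]\!], \]
and $\mathbf t=(t_v)\in\OO$. A Schwartz--Bruhat function on $\AD^r$ is a motivic function on one of the affine spaces $(\mathbf t^{-\nu}\OO/\mathbf t^\nu\OO)^r$. Its integral is normalized by $\vol(\OO^r)=1$. A finitely generated $R$-submodule of $F_\kappa^r$ meets $\mathbf t^{-\nu}\OO^r$ in a finite-dimensional $\kappa$-vector space, so that the function can be summed over such a module.

Fix a non-zero rational differential $\varpi$ on $C$, and put $\langle y\rangle=\sum_{v\in\Sigma}\res_v(y\varpi)$ for $y\in\AD$. If $I$ is a non-zero fractional ideal of $R$, then so is $I^\perp=\{\eta\in F_\kappa\,;\,\langle\eta I\rangle=0\}$.

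\begin{itemize}
\item[(M4)] \emph{Poisson formula} (\cite{HK}, \cite[Theorem~1.3.10]{CLL}). Let $I$ be the module of sections of a divisor $\mathfrak d$ on $(C\setminus\Sigma)_\kappa$. For every Schwartz--Bruhat function $f$ on $\AD$,
\[ \sum_{y\in I}f(y)=\Lef^{\deg\mathfrak d+1-g}\sum_{\eta\in I^\perp}\int_{\AD}f(y)\,\psi\langle\eta y\rangle\dd y. \]
\item[(M5)] \emph{Change of variables} (\cite{Se}, \cite{CNS}, \cite[Lemma~6.1.1]{CLL}). Let $\cY$ be a smooth separated $\kappa[\![t]\!]$-scheme of finite type. Let $\iota$ be an open immersion of a dense open subset of its generic fiber into $\Aff^r$. Let $B$ be a cylinder of arcs of $\cY$, contained in the domain of $\iota$, on which $\iota^*(\mathrm dx_1\wedge\dots\wedge\mathrm dx_r)$ has constant order $e$. Then
\[ \int_{\iota(B)}f\dd x=\Lef^{-e}\int_Bf\circ\iota\dd\mu_{\cY}. \]
\end{itemize}
At a high enough jet level, $\iota$ induces a piecewise trivial fibration in affine spaces. This is why (M5) needs no completion and allows exponentials. In particular, a polynomial automorphism of $\Aff^r_{F_\kappa}$ multiplies integrals over $\AD^r$ by a power of $\Lef$, and preserves them if its Jacobian is~$1$.

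A \emph{family} of objects over a $k$-variety $\Lambda$ is given by a finite partition of $\Lambda$ into integral locally closed pieces and, on each piece, the spreading out of an object defined over its function field. We shall often make a construction at the generic point of a piece, spread it out over a dense open subset, and treat the remainder by Noetherian induction. The open subset is always chosen small enough for the construction to keep its properties at every point. These properties concern orders at $\Sigma$, degrees of divisors, bases of Riemann--Roch spaces, direct summands of $R$-modules, and divisors with strict normal crossings.

\subsection{Statement of the formula}\label{ss.statement}
We identify $G$ with its Lie algebra $\fg$ by the exponential map. The group law is then the Campbell--Hausdorff product, which has rational coefficients. Choose a basis $\xi_1,\dots,\xi_n$ of $\fg$ such that $[\xi_i,\xi_j]$ is a combination of the $\xi_l$ with $l<\min(i,j)$. The volume form $\omega$ dual to this basis is bi-invariant, and defines the integral on $G(\AD)$.

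Assume that $\Sigma$ contains the poles of the structure constants. Then $\Gamma=\bigoplus R\xi_i$ is a Lie $R$-algebra, hence a group. For large $\nu$, the same is true of $K=\bigoplus\mathbf t^\nu\OO\xi_i$, and we fix such a $K$. A \emph{test function} is the characteristic function of a bounded constructible subset of $G(\AD)$ which is invariant under $K$ on both sides, over every extension of $k$.

\begin{theo}\label{theo.poisson}
There are a $k$-variety $\Lambda$ and a family over $\Lambda$ consisting of subgroups $N_\lambda$ of $G$, non-trivial homomorphisms $\chi_\lambda\colon N_\lambda\to\ga$ and points $\delta_\lambda$ of $G$, all defined over $F_{k(\lambda)}$, and of integers $\epsilon_\lambda$, such that every test function $f$ satisfies
\[ \sum_{\gamma\in\Gamma}f(\gamma)=\Lef^{(1-g)n}\int_{G(\AD)}f(x)\dd x+\sum_{\lambda\in\Lambda}\Lef^{\epsilon_\lambda}\int_{N_\lambda(\AD)}f(\delta_\lambda x)\,\psi\langle\chi_\lambda(x)\rangle\dd x. \]
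\end{theo}

The essential point is that $\Lambda$ is of finite type and does not depend on $f$.

\subsection{The inductive step}
A \emph{datum} over $\kappa$ is a quadruple $(\fh,\fn,\chi,\delta)$ of the following kind:
\begin{itemize}
\item $\fh$ is a Lie subalgebra of $\fg\otimes F_\kappa$, and $\fn$ is an ideal of $\fh$, endowed with a basis;
\item $\chi\colon\fn\to F_\kappa$ is linear, vanishes on $[\fh,\fn]$, and satisfies $\langle\chi(\Gamma\cap\fn)\rangle=0$;
\item $\delta\in G(F_\kappa)$.
\end{itemize}
Let $H$ and $N$ be the groups corresponding to $\fh$ and $\fn$. Then $\chi$ is a homomorphism $N\to\ga$, and the basis of $\fn$ defines an integral on $N(\AD)$. To the datum and a test function $f$ we attach
\[ \mathsf S(f)=\sum_{\gamma\in(\Gamma\cap H)/(\Gamma\cap N)}\ \int_{N(\AD)}f(\delta\gamma x)\,\psi\langle\chi(x)\rangle\dd x. \]
Since $H\to H/N$ is the linear projection, the index set is the projective $R$-module $(\Gamma\cap\fh)/(\Gamma\cap\fn)$. Its elements may be lifted by a linear section. By~(M1) and the condition on $\chi(\Gamma\cap\fn)$, the summand does not depend on the lift. It vanishes outside a finite-dimensional subspace, because $f$ has bounded support.

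\begin{lemm}\label{lemm.step}
Suppose that $\fn\neq\fh$. There are an integer $\epsilon$, a finite-dimensional $\kappa$-vector space $E$, and data $(\fh',\fn',\chi_\eta,\delta_z)$ depending algebraically on $(\eta,z)\in E$, with the following properties. One has $\dim\fh'/\fn'<\dim\fh/\fn$, the form $\chi_\eta$ extends $\chi$, and
\[ \mathsf S(f)=\Lef^\epsilon\sum_{(\eta,z)\in E}\mathsf S_{\eta,z}(f) \]
for every test function $f$, where $\mathsf S_{\eta,z}$ is attached to the new datum.
\end{lemm}

\begin{proof}
Choose $\xi\in\fh\setminus\fn$ such that $[\fh,\xi]\subset\fn$, and put $\fn'=F_\kappa\xi\oplus\fn$. This is an ideal of $\fh$. As $R$ is a Dedekind ring, we may add an element of $\fn$ to $\xi$ so that
\[ \Gamma\cap\fn'=I\xi\oplus(\Gamma\cap\fn) \]
for a fractional ideal $I$. We adjoin $\xi$ to the basis of $\fn$. For $\eta\in I^\perp$, let $\chi_\eta$ be the extension of $\chi$ to $\fn'$ with $\chi_\eta(\xi)=\eta$. It vanishes on $[\fn',\fn']$, and $\langle\chi_\eta(\Gamma\cap\fn')\rangle=0$. For $\gamma\in\Gamma\cap H$, put
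\[ \Phi(\gamma,\eta)=\int_{N'(\AD)}f(\delta\gamma x)\,\psi\langle\chi_\eta(x)\rangle\dd x. \]
The classes modulo $\Gamma\cap N$ lying over the class of $\gamma$ modulo $\Gamma\cap N'$ are represented by the products $\gamma\cdot(y\xi)$, for $y\in I$. Apply~(M4) to the sum over $y$. The isomorphism $\Aff^1\times N\to N'$, $(y,x)\mapsto(y\xi)\cdot x$, has Jacobian~$1$, so we obtain
\begin{equation}\label{eq.step}
\mathsf S(f)=\Lef^\epsilon\sum_{\gamma\in(\Gamma\cap H)/(\Gamma\cap N')}\ \sum_{\eta\in I^\perp}\Phi(\gamma,\eta),
\end{equation}
where $\epsilon$ is the exponent in~(M4).

Define a linear form $\theta$ on $\fh$ by $\theta(\zeta)=\chi([\zeta,\xi])$. It vanishes on $\fn'$ and, by the Jacobi identity, on $[\fh,\fh]$. It is therefore a homomorphism $H/N'\to\ga$. As $\chi$ kills $[\fh,\fn]$, one has
\[ \chi_\eta\big(\gamma^{-1}(y\xi)\gamma\big)=y\big(\eta-\theta(\gamma)\big). \]

Choose $B=\mathbf t^\nu\OO$ so small that $B\xi\subset K\cap\delta^{-1}K\delta$, and let $B^\perp=\{\eta\in\AD\,;\,\langle\eta B\rangle=0\}$. This is a bounded subgroup of $\AD$. Let $y\in B$. In the integral $\Phi(\gamma,\eta)$, first substitute $x\cdot(y\xi)$ for $x$ and use the right invariance of $f$. Next substitute $\gamma^{-1}(y\xi)\gamma\cdot x$ for $x$ and use the left invariance. This gives
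\[ \Phi(\gamma,\eta)=\psi\langle\eta y\rangle\,\Phi(\gamma,\eta)=\psi\big\langle(\eta-\theta(\gamma))y\big\rangle\,\Phi(\gamma,\eta). \]
Summing over a $\kappa$-line in $B$ and applying~(M2), we see that $\Phi(\gamma,\eta)=0$ unless $\eta$ and $\eta-\theta(\gamma)$ both lie in $B^\perp$. So only the terms with $\eta\in B^\perp$ and $\theta(\gamma)\in B^\perp$ remain in~\eqref{eq.step}.

Let $\fh'=\ker\theta$. The form $\chi_\eta$ vanishes on $[\fh',\fn']$. Let $J=\theta(\Gamma\cap\fh)$, which is zero or a fractional ideal, and let $z\mapsto\gamma_z$ be a linear section of $\Gamma\cap\fh\to J$. The map $(z,\gamma')\mapsto\gamma_z\gamma'$ is a bijection
\[ J\times(\Gamma\cap H')/(\Gamma\cap N')\longrightarrow(\Gamma\cap H)/(\Gamma\cap N'), \]
which is polynomial and has a polynomial inverse. The lemma follows, with
\[ E=(I^\perp\cap B^\perp)\times(J\cap B^\perp),\qquad\delta_z=\delta\gamma_z.\qedhere \]
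\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.poisson}]
The left-hand side is the sum attached to the datum $(\fg,0,0,1)$. We apply Lemma~\ref{lemm.step} repeatedly, in families. At each stage the choices are made at the generic point of a piece of the parameter variety, and spread out as in~\S\ref{ss.formalism}. They do not depend on $f$. After at most $n$ stages, all data satisfy $\fh=\fn$, and the attached sums are single integrals.

As long as $\chi=0$, one has $\theta=0$, $\fh=\fg$ and $\delta=1$. On this branch we take $\xi=\xi_1,\dots,\xi_n$ in turn, so that $I=R$ and $\epsilon=1-g$ at each stage. The choice $\eta=0$ at all stages gives the first term of the formula. On every other branch $\chi$ becomes non-zero, and then stays so.
\end{proof}

\subsection{Integrals over the whole group}
It will be convenient to replace the cosets $\delta_\lambda N_\lambda$ by tubular neighborhoods.

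\begin{lemm}\label{lemm.thicken}
There is a family over $\Lambda$ of polynomial maps $u\colon G\to\Aff^r$ and $\varphi\colon G\to\Aff^1$ such that $u$ induces an isomorphism $G/N_\lambda\simeq\Aff^r$, one has $\varphi(xy)=\varphi(x)+\chi_\lambda(y)$ for $y\in N_\lambda$, and, for every test function $f$,
\[ \int_{N_\lambda(\AD)}f(\delta_\lambda x)\,\psi\langle\chi_\lambda(x)\rangle\dd x=\Lef^{\epsilon'_\lambda}\int_{G(\AD)}f(x)\,\mathbf 1_{\OO^r}(u(x))\,\psi\langle\varphi(x)\rangle\dd x. \]
The integer $\epsilon'_\lambda$ does not depend on $f$.
\end{lemm}

\begin{proof}
Join $\delta_\lambda N_\lambda\delta_\lambda^{-1}$ to $G$ by a chain of subgroups, each normal of codimension one in the next. This gives vectors $\zeta_1,\dots,\zeta_r$ such that
\[ \Aff^r\times N_\lambda\to G,\qquad(z,y)\mapsto(z_1\zeta_1)\cdots(z_r\zeta_r)\,\delta_\lambda y, \]
is an isomorphism. After scaling, we may assume that $\zeta_i\in K$. Put $u=z$ and $\varphi=\chi_\lambda(y)$. For $z\in\OO^r$, the value of $f$ at the image of $(z,y)$ is $f(\delta_\lambda y)$. Now apply~(M5).
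\end{proof}

\section{Setup and notation}\label{s.setup}

\subsection{Algebraic geometry}
The next lemma is well known; see \cite{HT} for vector groups, and \cite{ST} and \cite[\S1]{TTT} in general. It requires only one action.

\begin{lemm}\label{lemm.rho}
Let $Y$ be a smooth projective compactification of a unipotent group $G$ over a field of characteristic zero, to which the left translations extend. The boundary components form a basis of $\Pic(Y)$, and a class is big if and only if its coordinates are positive. The invariant form $\omega$ has a pole of order at least~$2$ along each boundary component.
\end{lemm}

\begin{proof}
The boundary components form a basis because $G$ is an affine space. A non-zero representation of $G$ has a non-zero fixed vector, so every non-empty complete linear system contains a divisor supported on the boundary. The effective cone is thus generated by the boundary components, and the big cone is its interior.

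The vector fields of the action are tangent to the boundary, so the pole order is at least~$1$. If it were equal to~$1$ along a component, these fields would span the logarithmic tangent space at a general geometric point of that component. One of them would then vanish at this point and act on the normal line with eigenvalue~$1$. This is impossible for the generator of a unipotent group.
\end{proof}

We write $\rho'=(\rho_\alpha-1)_\alpha$ and $l=(l_\alpha)_\alpha$. For $A\subset\cA$, we put $D_A=\bigcap_{\alpha\in A}D_\alpha$.

\subsection{Models and heights}
By the valuative criterion of properness, the sets $M_m\subset G(F)$ do not change if we replace $\cX$ by a projective modification which is an isomorphism over $G$, and pull back $\cU$ and $\cL$. By functorial resolution of singularities~\cite{Ko}, we may therefore assume that $\cX$ is a \emph{good model}. This means that $\cX$ is smooth over $k$, and that the closures $\cD_\alpha$ of the $D_\alpha$, together with any finite set of fibers, form a divisor with strict normal crossings. We may also assume that $\cX\setminus\cU$ is a divisor.

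Represent $\cL$ by a divisor $\sum l_\alpha\cD_\alpha+\cB$, where $\cB$ is vertical. We now choose $\Sigma\supset S$ as in~\S\ref{ss.statement}, so large that $\cB$ lies over $\Sigma$ and that the basis $(\xi_i)$ identifies $\cU$ with $\Aff^n$ over $C\setminus\Sigma$.

Let $\cE$ be a divisor on $\cX$ whose support does not meet $G$. A point $x\in G(\kappa(\!(t_v)\!))$ extends to an arc of $\cX$, and we write $(x,\cE)_v$ for the intersection number of this arc with $\cE$.

\begin{lemm}\label{lemm.heights}
Assume that the left translations extend to $X$.
\begin{enumerate}
\item A set on which all the $(x,\cD_\alpha)_v$ are bounded is bounded.
\item The function $(\cdot,\cE)_v$ is constructible on bounded sets, and invariant under left translation by a small enough $K$. If the right translations extend to $X$, it is also invariant on the right.
\item Left translation by a bounded set changes $(\cdot,\cE)_v$ by a bounded amount.
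\end{enumerate}
\end{lemm}

\begin{proof}
The poles of the coordinates of $G$ lie on the $\cD_\alpha$ and on fibers. This gives~(1).

Since $\Pic(G)=0$, the divisor $\cE$ is a difference of two very ample divisors whose supports do not meet $G$. So we may assume that $\cE$ is very ample. Then $(x,\cE)_v=-\min\ord_v s(x)$, where $s$ runs over a basis of the lattice $\mathrm H^0(\cX_{\fo_v},\cE)$ in $\mathrm H^0(X_{F_v},\cE)$. The latter is a finite-dimensional space of polynomials on $G$, stable under those translations which extend to $X$. A small enough $K$ preserves the lattice, and a bounded set moves it by a bounded amount. This proves (2) and~(3).
\end{proof}

We fix $K$ so that (2) holds for all $v\in\Sigma$ and for the divisors $\cD_\alpha$, $\cB$ and $\cX\setminus\cU$.

\subsection{Height zeta functions}
Let $\bm=(m_{v,\alpha})\in\N^{S\times\cA}$ and $e\in\Z$. Let $\Omega(\bm,e)$ be the set of $x\in G(\AD)$ such that
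\[ x_v\in\cU(\fo_v)\ \ (v\in\Sigma\setminus S),\qquad(x,\cD_\alpha)_v=m_{v,\alpha}\ \ (v\in S),\qquad\sum_{v\in\Sigma}(x,\cB)_v=e. \]
Only finitely many values of $e$ occur. In Setting~3, Lemma~\ref{lemm.heights} shows that the characteristic function of $\Omega(\bm,e)$ is a test function. Put
\[ M(\bm,e)=\Gamma\cap\Omega(\bm,e),\qquad h(\bm,e)=l\cdot\bm+e=\sum_{v,\alpha}l_\alpha m_{v,\alpha}+e. \]
Then $M_m$ is the finite disjoint union of the constructible sets $M(\bm,e)$ with $h(\bm,e)=m$; compare \cite[\S3.6]{CLL}. Consequently, $Z(T)$ is obtained from
\[ Z(\bT)=\sum_{\bm,e}[M(\bm,e)]\,T_0^e\prod_{v,\alpha}T_{v,\alpha}^{m_{v,\alpha}} \]
by the substitution $T_0=T$, $T_{v,\alpha}=T^{l_\alpha}$.

\section{Proof of the main theorem}\label{s.proof}

\subsection{Application of the Poisson formula}
For $v\in\Sigma$ and $x\in G(F_v)$, put
\[ H_v(x)=\begin{cases}T_0^{(x,\cB)_v}\prod_\alpha T_{v,\alpha}^{(x,\cD_\alpha)_v}&\text{if }v\in S,\\[2pt] T_0^{(x,\cB)_v}\,\mathbf 1_{\cU(\fo_v)}(x)&\text{otherwise.}\end{cases} \]
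With $u$ and $\varphi$ as in Lemma~\ref{lemm.thicken}, define
\[ Z_v=\int_{G(F_v)}H_v(x)\dd x,\qquad Z_{v,\lambda}=\int_{G(F_v)}H_v(x)\,\mathbf 1_{\fo_v^r}(u(x))\,\psi\big(\res_v(\varphi(x)\varpi)\big)\dd x. \]
Applying Theorem~\ref{theo.poisson} and Lemma~\ref{lemm.thicken} to each coefficient of $Z(\bT)$, we get
\begin{equation}\label{eq.Z}
Z(\bT)=\Lef^{(1-g)n}\prod_{v\in\Sigma}Z_v+\sum_{\lambda\in\Lambda}\Lef^{\epsilon_\lambda+\epsilon'_\lambda}\prod_{v\in\Sigma}Z_{v,\lambda}.
\end{equation}
For $v\in\Sigma\setminus S$, the local factors are Laurent polynomials in $T_0$.

\subsection{Local results}
The two propositions below are proved in Section~\ref{s.oscill}.

Let $v\in\Sigma$, and let $(B_\beta)$ be the components of multiplicity one of the fiber of $\cX$ at $v$. Let $e_\beta$ be the multiplicity of $B_\beta$ in $\cB$, and let $\rho_\beta$ be the order of the pole of $\omega$ along $B_\beta$. For $A\subset\cA$, let $\Delta(A,\beta)$ be the set of points of $B_\beta$ which lie on no other component of the fiber, and which lie on $\cD_\alpha$ exactly for $\alpha\in A$.

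\begin{prop}\label{prop.trivial}
For $v\in S$, one has
\[ Z_v=\sum_{A,\beta}[\Delta(A,\beta)]\,\Lef^{\rho_\beta-n}\,T_0^{e_\beta}\prod_{\alpha\in A}\frac{(\Lef-1)\Lef^{\rho_\alpha-1}T_{v,\alpha}}{1-\Lef^{\rho_\alpha-1}T_{v,\alpha}}. \]
For $v\in\Sigma\setminus S$, the same formula holds if one keeps only the terms for which $A=\varnothing$ and $B_\beta$ meets $\cU$.

Moreover, $D_A(F_v)\neq\varnothing$ if and only if some $\Delta(A,\beta)$ is non-empty. In particular, this condition does not change if $k$ is replaced by an algebraically closed extension.
\end{prop}

Let $\bar d_v$ be the largest number of components $D_\alpha$, critical or not, which have a common $F_v$-point. For $\bp\in\N^\cA$, write $\bT_v^{\bp}=\prod_\alpha T_{v,\alpha}^{p_\alpha}$.

\begin{prop}\label{prop.local}
Let $v\in S$. On each piece of a finite partition of $\Lambda$, the series $Z_{v,\lambda}$ is a finite sum of terms
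\[ Q(\bT)\prod_{j\in J}\big(1-\Lef^{b_j}\bT_v^{\bp_j}\big)^{-1}. \]
Here $Q$ is a Laurent polynomial whose coefficients are motivic functions of $\lambda$. The integers $b_j$ and the vectors $\bp_j\in\N^\cA$ are independent of $\lambda$, and each term has the following properties.
\begin{enumerate}
\item One has $1\leq b_j\leq\rho'\cdot\bp_j$. We call $j$ \emph{extremal} if $b_j=\rho'\cdot\bp_j$.
\item The $D_\alpha$, for $\alpha$ in the union of the supports of the $\bp_j$, have a common $F_v$-point.
\item The vectors $\bp_j$, for extremal $j$, are linearly independent.
\item There are fewer than $\bar d_v$ extremal indices.
\end{enumerate}
\end{prop}

By Proposition~\ref{prop.trivial}, the series $Z_v$ has an expression of the same kind which satisfies (1), (2) and~(3).

\subsection{Rationality and the leading term}
Insert these expressions into~\eqref{eq.Z}, sum over $\Lambda$, and apply the retraction~(M3). We find that $Z(\bT)$ is a finite sum of terms
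\begin{equation}\label{eq.terms}
Q(\bT)\prod_{v\in S}\prod_{j\in J_v}\big(1-\Lef^{b_j}\bT_v^{\bp_j}\big)^{-1},
\end{equation}
where $Q$ has coefficients in $\Mot_k$ and each $J_v$ satisfies (1), (2) and~(3). In particular, the series $Z(\bT)$ is rational.

Call $\partial_j=a\,l\cdot\bp_j-b_j$ the \emph{defect} of $j$. By~(2), one has $\rho_\alpha-1\leq al_\alpha$ on the support of $\bp_j$. By~(1), it follows that $\partial_j\geq0$, with equality if and only if $j$ is extremal and $\bp_j$ is supported on critical components. By (2) and~(3), at most $d_v$ elements of $J_v$ have defect zero.

Under the substitution $T_{v,\alpha}=T^{l_\alpha}$, the factor of index $j$ becomes $1-\Lef^{b_j}T^{l\cdot\bp_j}$. If $\partial_j>0$, it is invertible in $\Mot_k\{T\}^{<a}$. If $\partial_j=0$, it divides $1-\Lef^{aq}T^q$ whenever $l\cdot\bp_j$ divides $q$. Taking for $q$ a common multiple of these integers and of the $l_\alpha$, we obtain assertion~(1) of Theorem~\ref{theo.main}.

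Now suppose that $L=-K_X-D$. Then $l=\rho'$, $a=1$, and $d_v=\bar d_v$. By property~(4), each term coming from $\Lambda$ has at most $d-\Card(S)<d$ factors of defect zero. Such terms do not contribute to $P(\Lef^{-1})$. Proposition~\ref{prop.trivial} then gives
\begin{equation}\label{eq.leading}
\begin{gathered}
P(\Lef^{-1})=\Lef^{(1-g)n}\prod_{v\in\Sigma}\tau_v,\\
\tau_v=\sum_{\beta}\ \sum_{\Card(A)=d_v}[\Delta(A,\beta)]\,\Lef^{\rho_\beta-e_\beta-n}\prod_{\alpha\in A}\frac{q\,(\Lef-1)}{\rho_\alpha-1}.
\end{gathered}
\end{equation}
Here, for $v\in\Sigma\setminus S$, we put $d_v=0$ and keep only the $B_\beta$ which meet $\cU$. Each $\tau_v$ is a non-empty sum of classes of non-empty varieties, multiplied by powers of $\Lef$. This follows from the definition of $d_v$ if $v\in S$, and from Setting~2 otherwise. The product is thus effective, and its Poincar\'e polynomial is non-zero. This proves assertion~(3).

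\subsection{The order of the pole}\label{ss.order}
For a general $L$, the terms coming from $\Lambda$ may contribute to the leading coefficient, and we have to exclude cancellation.

Let $\wp\colon\Mot_k\to\Z[s,s^{-1}]$ be the virtual Poincar\'e polynomial. One has $\wp(\Lef)=s^2$. If $M$ is a non-empty constructible set, then $\wp([M])$ has degree $2\dim M$, and its leading coefficient is the number of components of maximal dimension \cite[\S2.1]{CLL}. For a pair $\mu=(\bm,e)$, write
\[ \wp([M(\mu)])=\sum_ic_i(\mu)\,s^{2ah(\mu)+i}, \]
where $i$ runs over the discrete group $\Z+2a\Z$.

\begin{lemm}\label{lemm.bounded}
Each function $c_i$ is bounded, and $c_i=0$ for all large $i$.
\end{lemm}

\begin{proof}
Expand a term~\eqref{eq.terms} as a geometric series, with exponents $(n_j)$, and fix a monomial of $\wp(Q)$ in $s$ and $\bT$. The exponents $(n_j)$ contribute to $c_i$ for $i=\mathrm{const}-2\sum n_j\partial_j$. So $i$ is bounded above. When $i$ is fixed, the $n_j$ with $\partial_j>0$ are bounded. The remaining $n_j$ are then determined by $\bm$, by property~(3).
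\end{proof}

\begin{lemm}\label{lemm.many}
There is a constant $i_0$ such that, as $B\to\infty$, the number of pairs $\mu$ with $h(\mu)\leq B$ and $2\dim M(\mu)\geq2ah(\mu)+i_0$ is $\gg B^d$.
\end{lemm}

\begin{proof}
For integers $r_1\gg r_2\gg\dots\gg r_n\gg0$, the module $\bigoplus_it_v^{-r_i}\fo_v\xi_i$ is a Lie algebra, hence a subgroup of $G(F_v)$. Let $K'$ be the product of such groups at the places of $S$, and of the factors of $K$ at the places of $\Sigma\setminus S$. We take the $r_i$ so large that $K\subset K'$ and that, for each $i$, the $i$th coordinate of $K'$ maps onto $\AD/R$. This is possible by Riemann--Roch, since $S\neq\varnothing$. Induction along the central flag defined by the $\xi_i$ then gives $G(\AD)=K'\Gamma$.

For $v\in S$, choose a set $A_v$ of $d_v$ critical components with a common $F_v$-point. Let $\bm$ be any vector such that $m_{v,\alpha}>0$ exactly for $\alpha\in A_v$, and put $\Omega=\bigcup_e\Omega(\bm,e)$. By Proposition~\ref{prop.trivial} and Setting~2, the volume of $\Omega$ has virtual dimension
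\[ \rho'\cdot\bm+\mathrm O(1)=a\,l\cdot\bm+\mathrm O(1). \]

Every $x\in\Omega$ is a product $x'\gamma$ with $x'\in K'$ and $\gamma\in\Gamma$. By Lemma~\ref{lemm.heights}, the point $\gamma$ belongs to the union $M'$ of the sets $M(\bm',e)$ with $|\bm'-\bm|\leq c$, where $c$ does not depend on $\bm$. Choose a bounded Lie $\OO$-subalgebra $K''$ which contains $K'$, $\Omega$ and $M'$. Choose $\nu$ such that the ideal $K^0=\mathbf t^\nu K''$ is contained in $K$. The cosets of $K^0$ in $K''$ are the same for the group law and for addition. In the algebraic $k$-group $K''/K^0$, the image of $(K'/K^0)\times M'$ under multiplication contains $\Omega/K^0$. Therefore
\[ \dim M'\geq\dim(\Omega/K^0)-\dim(K'/K^0)=\dim\vol(\Omega)-\dim\vol(K')=a\,l\cdot\bm+\mathrm O(1). \]
Hence some $\mu=(\bm',e)$ with $|\bm'-\bm|\leq c$ satisfies $\dim M(\mu)\geq ah(\mu)-\mathrm O(1)$. Each $\mu$ arises from boundedly many $\bm$, and $\bm$ ranges over the positive integer points of a $d$-dimensional orthant. The lemma follows.
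\end{proof}

By these two lemmas, there is a largest $i$ for which the number of pairs $\mu$ with $h(\mu)\leq B$ and $2\dim M(\mu)=2ah(\mu)+i$ is not $\mathrm o(B^d)$. These pairs have $c_i(\mu)\geq1$. The pairs for which $2\dim M(\mu)-2ah(\mu)$ is smaller have $c_i(\mu)=0$. Those for which it is larger are $\mathrm o(B^d)$ in number, and $c_i$ is bounded. Consequently,
\begin{equation}\label{eq.lower}
\sum_{h(\mu)\leq B}c_i(\mu)\quad\text{is not }\mathrm o(B^d).
\end{equation}

Suppose that $(1-s^{2aq}T^q)^{d-1}\wp(Z(T))$ is the quotient of a Laurent polynomial in $T$, with coefficients in $\Q(\!(s^{-1})\!)$, by a product of factors $1-s^{2b}T^c$ with $b<ac$. Substitute $s^{-2a}T$ for $T$, and take the coefficient of $s^i$. This shows that $(1-T^q)^{d-1}\sum_\mu c_i(\mu)T^{h(\mu)}$ is a Laurent polynomial. The sum in~\eqref{eq.lower} is then $\mathrm O(B^{d-1})$, a contradiction. This proves assertion~(2), and completes the proof of Theorem~\ref{theo.main}.

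\subsection{Proof of Corollary~\ref{coro.main}}
Decompose $\wp(Z(T))$ into partial fractions over $\Q(s)$, and isolate the part with denominator $(1-s^{2aq}T^q)^d$. For large $m$ in a given class modulo $q$, we obtain
\[ \wp([M_m])=s^{2am}\,\Pi(m)+(\text{terms of degree at most }2(a-\varepsilon)m), \]
where $\Pi$ is a polynomial of degree at most $d-1$ with coefficients in $\Q(\!(s^{-1/q})\!)$. If $\Pi=0$, we are in the first case. Otherwise, the coefficient of the highest power of $s$ in $\Pi$ is a non-zero polynomial in $m$. It does not vanish for large $m$, and we are in the second case. By~\S\ref{ss.order}, the polynomial $\Pi$ is non-zero for at least one class.\qed

\section{Motivic oscillatory integrals}\label{s.oscill}

We now prove Propositions~\ref{prop.trivial} and~\ref{prop.local}. The use of a resolution on which the phase becomes a morphism follows \cite[\S3.4]{CT12} and \cite[\S\S5--6]{CLL}.

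Fix $v\in S$, and write $t=t_v$. Multiplying $\varphi$ and $\chi_\lambda$ by $t\varpi/\mathrm dt$, we may assume that the phase in $Z_{v,\lambda}$ is $\operatorname{ct}(\varphi)$, the constant term of the Laurent series $\varphi$.

\subsection{Choice of a resolution}\label{ss.resolution}
Let $\kappa$ be the function field of a piece of $\Lambda$. Inside $F_\kappa[G]$, let $W_1$ be the module generated under left translations by $1,u_1,\dots,u_r$, and let $W_2$ be the one generated by $W_1$ and $\varphi$. Both are finite-dimensional. By the properties of $u$ and $\varphi$ in Lemma~\ref{lemm.thicken},
\[ W_1\subset F_\kappa[u],\qquad W_2\subset F_\kappa\varphi+F_\kappa[u]. \]
Functorial principalization~\cite{Ko} gives a left-equivariant projective morphism $Y_1\to X_{F_\kappa}$ which is an isomorphism over $G$, such that $Y_1$ is smooth, its boundary has strict normal crossings, and $W_1$ and $W_2$ generate invertible fractional ideals. Let $Y_1^\circ$ be the open set where $u$ is regular. On it, the ideal generated by $W_2$ is $(1,\varphi)$, so that $(1:u)$ and $(1:\varphi)$ are morphisms there.

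Choose a model of $Y_1$ which dominates $\cX_\kappa$, and blow it up further without changing $Y_1^\circ$. We obtain a projective morphism $\pi\colon\cY\to\cX_\kappa$ with the following properties:
\begin{itemize}
\item $\cY$ is smooth over $\kappa$, and $(1:u)$ and $(1:\varphi)$ are morphisms from $\cY$ to projective spaces;
\item the fiber over $v$ and the closures $\cE_j$ of the boundary components $E_j$ of the generic fiber $Y$ form a divisor with strict normal crossings.
\end{itemize}

Let $b_j+1$ be the order of the pole of $\omega$ along $E_j$. Let $p_{j,\alpha}$ be the multiplicity of $E_j$ in $\pi^*D_\alpha$, and put $\bp_j=(p_{j,\alpha})_\alpha$. If $u$ has no pole along $E_j$, then the center of $E_j$ on $Y_1$ meets $Y_1^\circ$, so that $E_j$ is a boundary component of $Y_1$. Lemma~\ref{lemm.rho} then gives $b_j\geq1$.

We spread all this out over a dense open subset of the piece, together with the partition and the coordinates chosen below. The next computation is then valid at each of its points, and hence in the family by~(M1).

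\subsection{Computation of the integrals}\label{ss.computation}
Since $\cY$ is regular, its arcs over $v$ pass through the locus where $\cY\to C$ is smooth. Partition that part of the special fiber into finitely many locally closed sets $\Delta$, each contained in one component of the fiber. We require that each $\cE_j$ either contain $\Delta$ or be disjoint from it, and we let $J_\Delta$ be the set of $j$ for which $\Delta\subset\cE_j$. We also require that $\cY$ have, near $\Delta$, relative \'etale coordinates which include equations $x_j$ of the $\cE_j$, for $j\in J_\Delta$.

An arc $y$ with origin in $\Delta$ is determined by its origin and by the coefficients of positive degree of its coordinates, which are arbitrary. Put $m_j=\ord x_j(y)\geq1$. The three quantities
\[ (y,\cD_\alpha)_v-\sum_jm_jp_{j,\alpha},\qquad(y,\cB)_v,\qquad\ord\omega(y)+\sum_jm_j(b_j+1) \]
depend only on $\Delta$. By~(M5), we may compute $Z_{v,\lambda}$ by integrating, with weight $\Lef^{-\ord\omega}$, over the cylinders on which $\Delta$ and $(m_j)$ are fixed.

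Since $(1:u)$ is a morphism, $u(y)$ is integral if and only if the origin of $y$ is outside the polar divisor of $u$. This depends only on $\Delta$. We may thus restrict to the sets $\Delta$ which avoid that divisor. Then $b_j\geq1$ for all $j\in J_\Delta$.

\begin{lemm}
If $\varphi$ has a pole along $E_i$ for some $i\in J_\Delta$, then each of these cylinders contributes zero.
\end{lemm}

\begin{proof}
The morphism $(1:\varphi)$ takes the value $\infty$ on $\Delta$. Near $\Delta$ we therefore have
\[ \varphi=(\text{unit})\cdot t^{-\nu_0}\prod_jx_j^{-\nu_j},\qquad\text{with }\nu_0,\nu_j\geq0\text{ and }\nu_i>0. \]
The integer $\nu=-\ord\varphi(y)\geq1$ is constant on the cylinder. Add a scalar $c$ to the coefficient of $t^{m_i+\nu}$ in $x_i$, and write $\ac$ for leading coefficients. Modulo $t^{\nu+1}$, this multiplies $x_i$ by $1+ct^\nu/\ac(x_i)$. It does not change the unit modulo $t^{\nu+1}$, because $m_i\geq1$. Hence $\operatorname{ct}(\varphi)$ changes by $-c\,\nu_i\ac(\varphi)/\ac(x_i)$. The phase is thus an affine function of this coefficient, with non-zero slope, and~(M2) applies.
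\end{proof}

For the remaining sets $\Delta$, there is $\nu\geq0$ such that $t^\nu\varphi$ is regular near $\Delta$. Then $\operatorname{ct}(\varphi)$ depends only on the $\nu$-jet of $y$. Partition the $\nu$-jets according to the set $J=\{j\in J_\Delta\,;\,m_j>\nu\}$ and to the values of the other $m_j$. Among the arcs with a given jet, those with prescribed $m_j>\nu$, for $j\in J$, have relative volume $\prod_{j\in J}(\Lef-1)\Lef^{\nu-m_j}$. Each part therefore contributes a monomial, with a motivic function of $\lambda$ as coefficient, multiplied by
\[ \prod_{j\in J}\ \sum_{m_j>\nu}\big(\Lef^{b_j}\bT_v^{\bp_j}\big)^{m_j}. \]
This is the expression required by Proposition~\ref{prop.local}. We record two facts about each set $J$ that occurs:
\begin{itemize}
\item $\varphi$ has no pole along $E_j$, for $j\in J$;
\item by Hensel's lemma, the $E_j$ with $j\in J$ have a common point over $\mathbb K=\bar\kappa(\!(t)\!)$.
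\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop.trivial}]
The formula is the same computation with $\cY=\cX$, without $u$ and $\varphi$, and with $\nu=0$. If $v\notin S$, an arc lies in $\cU$ exactly when its origin does.

A point of $\Delta(A,\beta)$ lifts to $D_A(F_v)$ by Hensel's lemma. Conversely, a point of $D_A(F_v)$ specializes to a smooth point of the fiber, which lies on some $B_\beta$ and on the $\cD_\alpha$ with $\alpha\in A$. By the normal crossings condition, this point is in the closure of $\Delta(A,\beta)$.
\end{proof}

\subsection{The exponents}
It remains to check properties (1) to (4) of Proposition~\ref{prop.local}. We work at the generic point of the piece of $\Lambda$.

A common $\mathbb K$-point of the $E_j$ maps into every $D_\alpha$ with $\alpha$ in the support of some $\bp_j$. Together with the last assertion of Proposition~\ref{prop.trivial}, this proves~(2).

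Let $E=\sum E_j$, and consider the pull-back of logarithmic forms
\begin{equation}\label{eq.log}
\pi^*\Omega^1_X(\log D)\longrightarrow\Omega^1_Y(\log E).
\end{equation}
Evaluating its determinant on $\omega$, we see that this determinant vanishes along $E_j$ to the order $\rho'\cdot\bp_j-b_j$. This number is therefore non-negative, which proves~(1).

Let $J'\subset J$ be the set of extremal indices. At a generic point of $\bigcap_{j\in J'}E_j$, the map~\eqref{eq.log} is an isomorphism. Its composition with the residues along these $E_j$ is thus surjective. If $x_\alpha$ is a local equation of $D_\alpha$, the residue of $\pi^*(\mathrm dx_\alpha/x_\alpha)$ along $E_j$ is $p_{j,\alpha}$, while regular forms have no residue. Hence the matrix $(p_{j,\alpha})_{j\in J',\,\alpha\in\cA}$ has rank $\Card(J')$. This proves~(3).

For~(4) we use a fixed point argument, in the spirit of \cite[\S3.5]{CT12}. Suppose that $\Card(J')\geq\bar d_v$, and let $A$ be the union of the supports of the $\bp_j$, for $j\in J'$. By (2) and~(3), one has $\Card(A)=\bar d_v$. Extend scalars to $\mathbb K$. Let $y$ be a common rational point of the $E_j$, and let $V$ be the connected component of $D_A$ which contains $\pi(y)$.

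The variety $V$ is projective, is stable under $G$, and has a rational point. By Borel's theorem for split solvable groups \cite[Proposition~15.2]{Bo}, it has a rational point $x$ which is fixed by the left action. Since $\Card(A)=\bar d_v$, the point $x$ lies on no $D_\alpha$ with $\alpha\notin A$. Choose formal coordinates $(x_\alpha)_{\alpha\in A}$, $(x'_i)$ at $x$, where $x_\alpha$ is an equation of $D_\alpha$. Every polynomial on $G$ has an expansion
\[ \sum_{\mathbf e\in\Z^A}c_{\mathbf e}(x')\prod_{\alpha\in A}x_\alpha^{e_\alpha}, \]
with exponents bounded below.

For $j\in J'$, the component of $E_j$ through $y$ has log discrepancy zero with respect to $(X,D)$. A divisorial valuation of log discrepancy zero over a pair with strict normal crossings is monomial along a stratum \cite[\S5]{JM}. Here the weights are $\bp_j$, and the stratum contains $V$. As $\varphi$ has no pole along $E_j$, every exponent $\mathbf e$ of $\varphi$ satisfies $\bp_j\cdot\mathbf e\geq0$. Consequently,
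\begin{equation}\label{eq.cone}
\bp\cdot\mathbf e\geq0,\qquad\text{where }\bp=\sum_{j\in J'}\bp_j\text{ has positive entries on }A.
\end{equation}

Each vector field of the action is tangent to $D$ and vanishes at $x$. It is thus of the form
\[ \sum_{\alpha\in A}f_\alpha\,x_\alpha\frac{\partial}{\partial x_\alpha}+\sum_if'_i\,\frac{\partial}{\partial x'_i}, \]
where $f_\alpha$ and $f'_i$ are power series and $f'_i(x)=0$. Such fields preserve the set of series whose exponents satisfy~\eqref{eq.cone}.

Now $\varphi$ is not constant, because $\chi_\lambda\neq0$. The Lie algebra $\fg$ acts nilpotently on the module generated by $\varphi$, and its only invariants are the constants. Differentiating $\varphi$ repeatedly, we find a polynomial $\varphi'$ satisfying~\eqref{eq.cone} and a vector field $\xi$ of the action such that $\xi\varphi'=1$.

Only the exponents $\mathbf e\leq0$ of $\varphi'$ can contribute to the constant term of $\xi\varphi'$. By~\eqref{eq.cone}, the only such exponent is $\mathbf e=0$. But $\xi(c_0(x'))=\sum f'_i\,\partial c_0/\partial x'_i$ vanishes at $x$. This contradiction proves~(4), and with it Proposition~\ref{prop.local}.\qed

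\section{One-sided compactifications}\label{s.onesided}

In this section, $F=k(t)$ and $S=\{1,-1,\infty\}$. We shall find a theta series inside a height zeta function of the Heisenberg group, and transfer it to every non-commutative group.

\subsection{A family of quadrics}
For $i,j,h\in\N$, consider the space of functions $x\in F$ with poles of order at most $i,j,h$ at $1,-1,\infty$ respectively, and with no other pole. Let $Q(i,j,h)$ be the quadric in this space defined by $\res_\infty(t^3x^2\dd t)=0$.

\begin{lemm}\label{lemm.quadrics}
There is a rational series $Z_0(T)$ with coefficients in $\Z[\Lef^{\pm1}]$ such that
\[ \sum_{i,j,h}[Q(i,j,h)]\,T^{i+j+h}=Z_0(T)-2(\Lef-1)\Lef^{-2}T^{-3}\sum_{r\geq1}(\Lef T^2)^{8r^2}. \]
\end{lemm}

\begin{proof}
Put $\sigma=i+j$, $\delta=h-\sigma$ and $f=(1-t)^{2i}(1+t)^{2j}$. Write $x=p/\big((1-t)^i(1+t)^j\big)$, where $p$ is a polynomial of degree at most $\sigma+h$. The space has dimension $\nu=\sigma+h+1$, and the associated bilinear form is $(p,p')\mapsto\res_\infty(t^3pp'\dd t/f)$.

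Write the Euclidean division $t^3p=p_1f+p_0$. Then $p$ is in the radical if and only if $p_0/f=\mathrm O(t^{-\nu-1})$ at infinity. The radical is therefore isomorphic to the space of pairs of polynomials $(p_0,p_1)$ such that
\[ \deg p_1\leq\delta+3,\qquad\deg p_0\leq-\delta-2,\qquad p_1f+p_0\equiv0\pmod{t^3}. \]
Since $f(0)=1$, its dimension is as follows.
\begin{itemize}
\item If $\delta\geq-1$, then $p_0=0$ and the dimension is $\delta+1$.
\item If $\delta\leq-4$, then $p_1=0$ and the dimension is $-\delta-4$.
\item If $\delta=-2$, then $p_0$ is constant and $\deg p_1\leq1$. A non-zero solution exists only if the coefficient of $t^2$ in $1/f$ vanishes. This coefficient is $2(i-j)^2+i+j$, which is positive because $i+j=h+2$. So the dimension is~$0$.
\item If $\delta=-3$, then $p_1$ is constant and $\deg p_0\leq1$. The dimension is~$1$ if the coefficient $2(i-j)^2-(i+j)$ of $t^2$ in $f$ vanishes, and $0$ otherwise.
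\end{itemize}
In the last case, the coefficient vanishes exactly for
\begin{equation}\label{eq.exceptional}
(i,j,h)=(4r^2+r,\ 4r^2-r,\ 8r^2-3),\qquad r\in\Z\setminus\{0\}.
\end{equation}
Away from these triples, the corank is $\max(\delta+1,0,-\delta-4)$.

The zero locus of a quadratic form of rank $\varrho$ on $\Aff^\nu_k$ has class $\Lef^{\nu-1}$ if $\varrho$ is odd, and $\Lef^{\nu-1}+(\Lef-1)\Lef^{\nu-1-\varrho/2}$ if $\varrho$ is even. Let $Z_0$ be the series obtained by using the corank $\max(\delta+1,0,-\delta-4)$ for all triples. It is a finite combination of geometric series over sets defined by linear inequalities and congruences, so it is rational.

For the triples~\eqref{eq.exceptional}, one has $\sigma=8r^2$ and $\nu=2\sigma-2$. The rank is $\nu-1$ instead of $\nu$. Each of these triples thus contributes the correction $-(\Lef-1)\Lef^{\sigma-2}T^{2\sigma-3}$.
\end{proof}

\subsection{The compactification}
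Let $G$ be non-commutative. Choose an element of $\fg$ which lies in the second center but not in the center, and an element which does not commute with it. They generate a Heisenberg subgroup $H$. We write its law as
\[ (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'). \]
As in Lemma~\ref{lemm.thicken}, there is an isomorphism of varieties $G\simeq\Aff^{n-3}\times H$ which commutes with right translations by $H$. This gives coordinates $(w,x,y,z)$ on $G$.

For $\mu\in F$, the points $(x,\mu x,\mu x^2/2)$ form a subgroup $N_\mu\simeq\ga$ of $H$. The functions $w$, $y-\mu x$ and $z-\mu x^2/2$ are coordinates on $G/N_\mu$. Together with $x$, they identify
\[ V_\mu=G\times^{N_\mu}\PP^1\quad\text{with}\quad\Aff^{n-1}\times\PP^1. \]
The group $G$ acts on $V_\mu$ on the left with two orbits: $G$ itself, and the divisor $x=\infty$. The form $\omega$ has a double pole along this divisor.

Choose equivariant projective compactifications $\overline V_0$ and $\overline V_{t^3}$ of $V_0$ and $V_{t^3}$, see~\cite{Su}. Let $X$ be an equivariant resolution of the closure of $G$ in $\overline V_0\times\overline V_{t^3}$, whose boundary has strict normal crossings. For $\mu\in\{0,t^3\}$, the open set over which $X\to\overline V_\mu$ is an isomorphism is stable under $G$. It contains the generic point of the divisor $x=\infty$, so it contains $V_\mu$. Thus $V_0$ and $V_{t^3}$ are open subsets of $X$. On each of them, the divisor $\sum(\rho_\alpha-1)D_\alpha$ restricts to $\{x=\infty\}$.

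For $v=\pm1$, define $W_v\subset V_0(F_v)$ by the conditions
\[ w\in(t_v\fo_v)^{n-3},\qquad y\in\fo_v,\qquad z\in\fo_v. \]
Define $W_\infty\subset V_{t^3}(F_\infty)$ by the conditions
\[ w\in(t^{-1}\fo_\infty)^{n-3},\qquad y-t^3x\in t^{-1}\fo_\infty,\qquad z-t^3x^2/2\in t^{-2}\fo_\infty. \]
No condition is imposed on $x\in\PP^1(F_v)$.

Consider a point of $G$ with coordinates in $\mathscr O(C_0)$ which lies in all three sets $W_v$. Then $w=0$, and $y$ and $z$ are polynomials. They must be the polynomial parts of the expansions of $t^3x$ and $t^3x^2/2$ at infinity. The only remaining condition is $\res_\infty(t^3x^2\dd t)=0$. Let $Z_W(T)$ be the generating series of these points, for the height $\sum_{v\in S}\max(0,-\ord_vx)$. By inclusion and exclusion,
\begin{equation}\label{eq.ZW}
Z_W(T)=(1-T)^3\sum_{i,j,h}[Q(i,j,h)]\,T^{i+j+h}.
\end{equation}

Let $\wp_2\colon\Mot_k\to\Q$ be the Poincar\'e polynomial evaluated at $s=2$. The series $\sum_{r\geq1}(4T^2)^{8r^2}$ has arbitrarily long gaps and is not a polynomial, so it is not rational. By Lemma~\ref{lemm.quadrics}, it follows that $\wp_2(Z_W)\notin\Q(T)$.

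\subsection{Conclusion: proof of Theorem~\ref{theo.irrational}}
It remains to express $Z_W$ through height zeta functions. We use a variant of \cite[Lemma~3.4.1]{CLL}.

\begin{lemm}\label{lemm.model}
Let $\cX$ be a projective model of $X$. Let $\cV$ be a flat separated $C$-scheme of finite type whose generic fiber is a dense open subset of $X$. There are a good model $\cX'$ of $X$ dominating $\cX$, an open subset $\cV'\subset\cX'$, and a proper morphism $\cV'\to\cV$ which is the identity on generic fibers. One may require that, in each fiber of $\cX'$ over $S$, the complement of $\cV'$ be a union of irreducible components.
\end{lemm}

\begin{proof}
The closure of the graph of $\cV\dashrightarrow\cX$ is proper over $\cV$. Its projection to $\cX$ is an open immersion on generic fibers. By \cite[Th\'eor\`eme~5.2.2]{RG}, its strict transform becomes flat after a blow-up of $\cX$ with center in finitely many fibers. This strict transform is separated and birational over the blow-up, hence an open subscheme of it. Now blow up its complement in the fibers over $S$, resolve singularities, and take inverse images.
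\end{proof}

For $v\in S$, the set $W_v$ is the set of $\fo_v$-points of a scheme $\cV_v\simeq\Aff^{n-1}\times\PP^1$ over a neighborhood of $v$. Apply Lemma~\ref{lemm.model} in turn to these three schemes and to $\Aff^n_{C_0}$, with coordinates $(w,x,y,z)$. Its conclusions persist on any good model which dominates the given one. We obtain a good model $\cX$ with open subsets $\cV'_v$ and $\cU$. One has $\cV'_v(\fo_v)=W_v$ for $v\in S$, and $\cU(\fo_v)=\fo_v^n$ for $v\in C_0$. In particular, Setting~2 holds.

Let $\cL_\varnothing$ be the sum of $\sum(\rho_\alpha-1)\cD_\alpha$ and of a vertical divisor over $S$. We choose the vertical divisor so that, on $\cV'_v$ near the fiber over $v$, the divisor $\cL_\varnothing$ is the pull-back of $\{x=\infty\}$. Its local height on $W_v$ is then $\max(0,-\ord_vx)$. Its local height at $v\in C_0$ vanishes on $\cU(\fo_v)$.

Let $\cE_v$ be the sum of the components of the fiber over $v$ which meet $\cV'_v$. An arc meets exactly one component of the fiber, and does so transversally. Hence $(\cdot,\cE_v)_v$ is the characteristic function of $W_v$.

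For $I\subset S$, put $\cL_I=\cL_\varnothing+\sum_{v\in I}\cE_v$, and let $Z_I(T)$ be the zeta function of $(\cX,\cU,\cL_I)$. Each $\cL_I$ restricts to $-K_X-D$ on $X$, which is big by Lemma~\ref{lemm.rho}. In the alternating sum of the $Z_I$, a point is weighted by the additional factor $\prod_{v\in S}(1-T^{\mathbf 1_{W_v}})$. Therefore
\[ \sum_{I\subset S}(-1)^{\Card(I)}Z_I(T)=(1-T)^3\,Z_W(T). \]
Since $\wp_2(Z_W)\notin\Q(T)$, one of the eight series $Z_I$ satisfies $\wp_2(Z_I)\notin\Q(T)$. This series is not rational over $\Mot_k$, nor over its localization at the elements $\Lef^j-1$. Theorem~\ref{theo.irrational} is proved.\qed

\begin{rema}\label{rema.torus}
The same construction shows that rationality fails for the group $\gm\times\ga\subset\PP^1\times\PP^1$, with coordinates $(u,x)$ and $L=\mathscr O(1,1)$. Take the integral structure
\[ \Spec\mathscr O(C_0)\big[u^{\pm1},(x-u)/t^3\big]. \]
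Define $W_{\pm1}$ by $x\in\fo_{\pm1}$ and $W_\infty$ by $x\in t\fo_\infty$, with local heights $\max(0,-\ord_vu)$.

An integral point in these three sets consists of a unit $u=c(1-t)^i(1+t)^j$ and of a polynomial $x$ of degree at most~$1$, with $x\equiv u\pmod{t^3}$. Such an $x$ exists if and only if $(i-j)^2=i+j$, and it is then unique. The solutions are $i=r(r-1)/2$, $j=r(r+1)/2$, for $r\in\Z$, and their height is $r^2$. Hence $Z_W(T)=(\Lef-1)\sum_{r\in\Z}T^{r^2}$. As above, some extension of $L$ to a model has an irrational zeta function.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BM} V.~Batyrev, Yu.~Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. \textbf{286} (1990), 27--43.

\bibitem{Bi} M.~Bilu, \emph{Motivic Euler products and motivic height zeta functions}, Mem. Amer. Math. Soc. \textbf{282} (2023); arXiv:1802.06836.

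\bibitem{BF} M.~Bilu, L.~Faisant, \emph{A motivic Poisson formula for split algebraic tori with an application to motivic height zeta functions}, arXiv:2604.03162.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem{CLL} A.~Chambert-Loir, F.~Loeser, \emph{Motivic height zeta functions}, Amer. J. Math. \textbf{138} (2016), 1--59; arXiv:1302.2077.

\bibitem{CNS} A.~Chambert-Loir, J.~Nicaise, J.~Sebag, \emph{Motivic integration}, Progr. Math. 325, Birkh\"auser, 2018.

\bibitem{CT12} A.~Chambert-Loir, Yu.~Tschinkel, \emph{Integral points of bounded height on partial equivariant compactifications of vector groups}, Duke Math. J. \textbf{161} (2012), 2799--2836.

\bibitem{Fa} L.~Faisant, \emph{Geometric Batyrev--Manin--Peyre for equivariant compactifications of additive groups}, arXiv:2106.11898.

\bibitem{HT} B.~Hassett, Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbf G_a^n$}, Int. Math. Res. Not. (1999), no.~22, 1211--1230.

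\bibitem{HK} E.~Hrushovski, D.~Kazhdan, \emph{Motivic Poisson summation}, Mosc. Math. J. \textbf{9} (2009), 569--623.

\bibitem{JM} M.~Jonsson, M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem{Ki} A.~A.~Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Russian Math. Surveys \textbf{17} (1962), no.~4, 53--104.

\bibitem{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{Mo} C.~C.~Moore, \emph{Decomposition of unitary representations defined by discrete subgroups of nilpotent groups}, Ann. of Math. \textbf{82} (1965), 146--182.

\bibitem{RG} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Se} J.~Sebag, \emph{Int\'egration motivique sur les sch\'emas formels}, Bull. Soc. Math. France \textbf{132} (2004), 1--54.

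\bibitem{ST} J.~Shalika, Yu.~Tschinkel, \emph{Height zeta functions of equivariant compactifications of unipotent groups}, Comm. Pure Appl. Math. \textbf{69} (2016), 693--733.

\bibitem{Su} H.~Sumihiro, \emph{Equivariant completion II}, J. Math. Kyoto Univ. \textbf{15} (1975), 573--605.

\bibitem{TTT} R.~Takloo-Bighash, S.~Tanimoto, Yu.~Tschinkel, \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.

\end{thebibliography}

\end{document}
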